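# Vanishing Bounds in the Latent Index Selection Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A binary instrument identifies the average effect of treatment among compliers, but it only bounds the effect of a policy that moves some compliers and not others. This paper shows that the bounds can be closed with no restriction on potential outcomes beyond second moments. I assume that the selection index is a sum of many small independent attributes, and that the recorded covariates are a random draw from these attributes in the sense of Altonji, Elder, and Taber (2005). With $K$ recorded covariates, each counterfactual average outcome on the complier interval lies in an interval of width $O(K^{-1/2})$, for all but a prescribed fraction of covariate draws. So does each average of marginal treatment effects on that interval with weights of bounded variation. The rate holds however little of selection the covariates explain, and it cannot be improved. The width grows only linearly when some attributes are more likely to be recorded than others. The same argument recovers policy effects for the whole population under rank similarity, and the share of defiers when monotonicity fails. It also recovers the distribution of individual treatment effects when one potential outcome has an additive index.

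**Keywords:** instrumental variables, marginal treatment effects, partial identification, selection on unobservables, covariate sampling, distribution of treatment effects

**JEL Classification:** C14, C21, C26

## 1 Introduction

An instrument that shifts treatment monotonically identifies the local average treatment effect (LATE) of the people it shifts [Imbens and Angrist (1994)]. Most policies shift a different group. The latent index selection model describes such policies by ordering individuals by their resistance to treatment. Policy effects are then averages of a marginal treatment effect (MTE) function [Vytlacil (2002); Heckman and Vytlacil (2005)].

A binary instrument does not identify this function, and the literature has responded in two ways. One is to restrict outcomes, for instance by a linear MTE or by separability in covariates [Brinch, Mogstad, and Wiswall (2017)]. The other is to report bounds [Mogstad, Santos, and Torgovitsky (2018)]. Marx (2020) characterizes the sharp set of MTE functions, and Tan, Blanchet, and Syrgkanis (2026) extend the resulting bounds to general instruments. These bounds are wide for a reason that Marx points out: the data allow compliers to sort perfectly on their treatment effects. Can anything short of a richer instrument or a model of outcomes reveal how compliers actually sort?

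This paper shows that covariates can, if they are a random sample of the many small determinants of selection. The main result bounds counterfactual average outcomes among compliers to within order $K^{-1/2}$, where $K$ is the expected number of recorded covariates (Theorem 2). Outcomes may depend on recorded and unrecorded attributes in any way. The researcher does not need to know the index, the number of attributes, or the fraction recorded. No method achieves a smaller order of width (Theorem 3).

For a simple example, suppose half of compliers gain one unit from treatment and half lose one unit, at every value of the covariates. A smaller subsidy would retain half of compliers. The sharp bounds on their average effect are $[-1,1]$ no matter how many covariates are recorded, because those retained could be exactly the winners or exactly the losers. Now suppose that resistance is a sum of many small attributes. If winners had lower resistance, winning would be slightly related to a great many attributes, and a random sample of attributes would show it. The absence of any relation is therefore evidence against sorting. In this example my bounds shrink to zero.

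This reasoning is familiar for covariances, where it is the equal-selection argument of Altonji, Elder, and Taber (2005). A policy effect is harder, because it depends on which side of a threshold the index falls. One could treat the recorded part of the index as a noisy measurement and deconvolve. But the noise is only approximately classical, and Gaussian deconvolution amplifies approximation errors exponentially. I instead correct one attribute at a time, so that the errors contributed by different sets of attributes are orthogonal. The result is a general inequality (Theorem 1). It recovers the relation between an additive index and *any* other variable, although the two are never observed together.

The assumptions are substantive. Attributes are independent, the index is additive, and the guarantee is a probability over the list of covariates. Also, the results concern identification from the population distribution. They do not give rates of estimation from a sample.

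Section 2 describes the model. Section 3 gives the main results and relates them to earlier work. Section 4 treats rank similarity, defiers, and the distribution of treatment effects. Section 5 concludes. Proofs are in the appendices.

## 2 Framework

### 2.1 Model

Let $P$ and $\mathbb E$ refer to a fixed population of individuals. Each has a binary instrument $Z$, potential treatments $D_0,D_1$, and potential outcomes $Y_0,Y_1$. The realized values are $D=D_Z$ and $Y=Y_D$, and the treatment effect is $\Delta=Y_1-Y_0$. Each individual also has attributes $A=(A_1,\dots,A_N)$. Throughout, $C$ denotes a universal constant that may change from line to line.

**Assumption 1 (Model: Additive Latent Index Selection).**

1. **Additive index:** The attributes are independent, and $V=\sum_j V_j$ with $V_j=v_j(A_j)$. Each $V_j$ has mean zero and variance $\sigma_j^2$, with $\sum_j\sigma_j^2=1$. At least one attribute is *diffuse*, meaning that $V_j$ has a continuous, strictly increasing distribution function on $\mathbb R$.
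2. **Threshold rule:** $D_z=\mathbb 1[V\le c_z]$, where $-\infty\le c_0<c_1\le\infty$ and at least one threshold is finite.
3. **Independence:** $(A,Y_0,Y_1)\perp Z$ and $0<P(Z=1)<1$.
4. **Moments:** $Y_0$ and $Y_1$ are square integrable.

An attribute may be discrete, or it may be a vector with arbitrary internal dependence. The functions $v_j$ are unknown and need not be linear. No attribute is excluded from the outcome equations.

**Assumption 2 (Data).** Independent indicators $S_1,\dots,S_N$ are drawn once, and $S_j=1$ with probability $\rho_j$. They define a list $S=\{j:S_j=1\}$ that is common to all individuals. The researcher observes the distribution of $(D,Y,Z,X)$, where $X=(A_j)_{j\in S}$.

I write $P_S$ and $\mathbb E_S$ for the draw of the list. The population is fixed before this draw. The probabilities $\rho_j$ are unknown and may depend on the population. Let $\rho=\sum_j\sigma_j^2\rho_j>0$ be the expected share of the index variance that is recorded.

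**Assumption 3 (Granularity).** The researcher knows a number $\gamma$ such that:

1. $\mathbb E V_j^4\le\gamma^2\sigma_j^2$ for all $j$;
2. $\sigma_j^2\rho_j\le\gamma^2\rho^2$ for all $j$;
3. $\sum_j\sigma_j^2(\rho_j/\rho-1)^2\le\gamma^2$.

The first two conditions say that no attribute dominates the index or its recorded part. The third limits the dispersion of recording probabilities, and it holds automatically when they are equal.

As a benchmark, let $\sigma_j^2=1/N$ and $\rho_j=K/N$, and let each $V_j$ have kurtosis at most $\kappa$. Then Assumption 3 holds with
$$\gamma=\sqrt{\kappa/K},$$
whatever the value of $N\ge K$.

### 2.2 Target Parameters

Let $F_V$ and $Q_V$ be the distribution and quantile functions of $V$. Then $U=F_V(V)$ is uniform, and $D_z=\mathbb 1[U\le\bar p_z]$ with $\bar p_z=\mathbb E[D\mid Z=z]$. Since $U$ is the rank in the whole population, it corresponds to the policy cutoff in Section 4.1 of Marx (2020). Define $\mathrm{MTE}(u)=\mathbb E[\Delta\mid U=u]$.

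Let $\bar y(p)$ be the average outcome when the threshold is moved so that a share $p$ is treated. For $p\in[\bar p_0,\bar p_1]$,
$$\bar y(p)=\mathbb E[Y\mid Z=0]+H(p),\qquad H(p)=\int_{\bar p_0}^p\mathrm{MTE}(u)\,du .$$

A weight function of bounded variation on $[\bar p_0,\bar p_1]$ can be written almost everywhere as $w(u)=\mu([u,\bar p_1])$, for a finite signed measure $\mu$ on that interval. Write $\|\mu\|$ for its total variation. The weighted treatment effect is
$$\mathrm{WTE}(w)=\int_{\bar p_0}^{\bar p_1}\mathrm{MTE}(u)w(u)\,du=\int H(p)\,\mu(dp).$$
Thus $H(p)$ has $\|\mu\|=1$, and the counterfactual $\mathrm{LATE}(u,u')=\mathbb E[\Delta\mid u\le U\le u']$ has $\|\mu\|=2/(u'-u)$.

## 3 Results

### 3.1 Preliminaries

Split the index into its recorded part $V_S=\sum_{j\in S}V_j$ and the remainder $R=V-V_S$. Call a list *regular* if it includes at least two diffuse attributes and omits at least one. In the benchmark, irregular lists are exponentially unlikely once the expected numbers of included and omitted diffuse attributes are large.

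**Lemma 1 (Identification of the First Stage).** *Let Assumption 1.1 hold, let $c$ be finite, and let the list be regular. Then the distribution of $(\mathbb 1[V\le c],X)$ identifies $c$, the functions $v_j$ for $j\in S$ (almost surely), and the distribution of $R$.*

The lemma therefore identifies $F_V$ and the recorded share $r=\mathrm{Var}(V_S)$. It also identifies the characteristic functions
$$\varphi_j(t)=\mathbb E e^{-itV_j}\quad(j\in S),\qquad \varphi_R(t)=\mathbb Ee^{-itR}.$$
From these, define a function of the recorded covariates alone:
$$\Psi(t)=\frac1{\varphi_R(t)}\prod_{j\in S}\left[\frac1r\,e^{itV_j}+\Big(1-\frac1r\Big)\frac1{\varphi_j(t)}\right].\tag{1}$$
It will stand in for the unobserved $e^{itV}$.

Next, fix once and for all a smooth, even, real function $k$ with $k(0)=1$ and support in $[-\tfrac1{12},\tfrac1{12}]$. For a bandwidth $h\ge5\gamma$, define the weight
$$\omega_c(X)=\frac12-\frac1{2\pi}\int k(ht)\,\frac{\mathrm{Im}\,[e^{-itc}\Psi(t)]}{t}\,dt,\tag{2}$$
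and set $\omega_{-\infty}=0$ and $\omega_\infty=1$. The characteristic functions do not vanish on the range of integration, as Appendix A shows. If $\Psi(t)$ were replaced by $e^{itV}$, then (2) would be a smoothed version of $\mathbb 1[V\le c]$.

The weight is defined for every list with $r>0$, and it is identified for every regular list. To read the results below as coverage statements, add the probability of an irregular list to $\alpha$.

### 3.2 The Bounds

The first result says that $\omega_c(X)$ can replace $\mathbb 1[V\le c]$ inside any given expectation. Let $\pi_h(x)=h/(h^2+x^2)$.

**Theorem 1 (Recovery of a Latent Threshold).** *Let Assumptions 1.1 and 3 hold, with the list drawn as in Assumption 2. Let $5\gamma\le h\le1$ and $\mathcal E=\{|r/\rho-1|\le h/3\}$. Then*
$$P_S(\mathcal E^c)\le 9\gamma^2/h^2\qquad\text{and}\qquad\sup_c\mathbb E\,\pi_h(V-c)\le C.$$
*Moreover, for every square integrable population variable $G$ and every $c\in\mathbb R$,*
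$$\mathbb E_S\Big[\mathbb 1_{\mathcal E}\,\big(\mathbb E[G\,\omega_c(X)]-\mathbb E[G\,\mathbb 1[V\le c]]\big)^2\Big]\le Ch^2\,\mathbb E\big[G^2\pi_h(V-c)\big].\tag{3}$$

The theorem is useful because $\mathbb E[G\,\omega_c(X)]$ depends on $G$ only through $\mathbb E[G\mid X]$. It places no smoothness, additivity, or exclusion condition on $G$.

The intuition comes from an exact identity. For every $j$, recorded or not, set $x_j=S_j/r-1$ and $\eta_j(t)=1-e^{-itV_j}/\varphi_j(t)$. Comparing factors one at a time gives
$$\Psi(t)=e^{itV}\prod_{j=1}^N\big(1+x_j\eta_j(t)\big).\tag{4}$$
The $x_j$ depend only on the list, and they are nearly independent and centered across draws. The $\eta_j$ depend only on the individual, and they are independent and exactly centered in the population. The terms in the expansion of (4) are therefore close to orthogonal in both senses. A fixed variable $G$ cannot be correlated with many of them, so the error at frequency $t$ is only of order $\gamma|t|$. Errors at distant frequencies are also nearly orthogonal, which yields (3).

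To apply the theorem, take $G=\Delta\,(D_1-D_0)$. Its conditional mean is the conditional intent-to-treat effect,
$$\mathrm{ITT}(X)=\mathbb E[Y\mid X,Z=1]-\mathbb E[Y\mid X,Z=0].$$
Define
$$\hat H(p)=\mathbb E\big[\mathrm{ITT}(X)\,\omega_{Q_V(p)}(X)\big].$$

**Theorem 2 (Bounds on Counterfactual Averages and Weighted Effects).** *Let Assumptions 1–3 hold. Fix $\alpha\in(0,1)$ and suppose $h=5\gamma/\sqrt\alpha\le1$.*

*(a) Suppose $\mathbb E[\Delta^2\mid U]\le M^2$ on the complier interval. Then for each weight function of bounded variation, with $P_S$-probability at least $1-\alpha$,*
$$\Big|\mathrm{WTE}(w)-\int\hat H\,d\mu\Big|\le\frac{CM\|\mu\|}{\alpha}\,\gamma .$$

*(b) Suppose only that $\mathbb E[\Delta^2(D_1-D_0)]\le M^2$. Then with $P_S$-probability at least $1-\alpha$,*
$$\Big(\int_{\bar p_0}^{\bar p_1}\big(\hat H(p)-H(p)\big)^2dp\Big)^{1/2}\le\frac{CM}{\alpha}\,\gamma .$$

In the benchmark, every counterfactual LATE among compliers is thus determined to order $K^{-1/2}$. The constant does not involve $\rho$. The conclusion therefore survives when $K/N\to0$ and the covariates explain a vanishing share of selection.

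Exactly random recording is not needed either. If the recording probabilities have coefficient of variation $\varepsilon$, in the sense of Assumption 3.3, then $\varepsilon$ enters $\gamma$ linearly. It can serve as a sensitivity parameter.

### 3.3 Optimality of the Bounds

The next result shows that neither dependence, on $K$ or on $\varepsilon$, can be improved. This is so even when the index is known and the outcome is binary.

Fix $\bar p_0<p<\bar p_1$, numbers $1\le K\le N/2$, and $\varepsilon\in[0,1]$. Let $\mathcal C$ consist of the populations and recording probabilities that satisfy Assumption 1 with these take-up rates and have the following form:

- The attributes are standard normal, and $V=\sum_jA_j/\sqrt N$.
- $Y_0=0$ and $Y_1\in\{-1,1\}$.
- Each $\rho_j$ is $0$ or $K/N$, and $\sum_j\sigma_j^2(\rho_j/\rho-1)^2\le\varepsilon^2$.

**Theorem 3 (Optimal Width).** *Every member of $\mathcal C$ satisfies Assumption 3 with $\gamma=\max\{2K^{-1/2},\varepsilon\}$. Consider any interval, computed from the list and the observed distribution, that covers $\bar y(p)$ with $P_S$-probability at least $1-\alpha$ throughout $\mathcal C$. For some member of $\mathcal C$, its length is at least $b\gamma$ with probability at least $\tfrac12-2\alpha$. Here $b>0$ depends only on $(\bar p_0,p,\bar p_1)$.*

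The reason is that a random list often misses an entire block of about $N/K$ attributes. Such a block moves the index by about $K^{-1/2}$, and outcomes that depend on it leave no trace in the data.

Two other limits are immediate. If the index could be any function of the attributes, compliers could be reordered without changing the data for any list. And since $Y_1$ is never observed above $c_1$, nor $Y_0$ below $c_0$, going beyond compliers requires an assumption on outcomes.

### 3.4 Relation to the Literature

#### 3.4.1 Bounds and Extrapolation with a Discrete Instrument

Marx (2020), Han and Yang (2024), and Tan et al. (2026) exhaust the content of the observed distribution for a given list of covariates. Theorem 2 does not contradict their sharpness results. Besides additivity, it uses the fact that a population which misleads the researcher for one list cannot do so for most lists.

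Brinch et al. (2017) also use covariates to learn the shape of the MTE, by assuming that covariates do not interact with the selection unobservable in mean outcomes. Here outcomes are unrestricted, and the assumptions fall on selection and on how the covariates came to be recorded.

#### 3.4.2 Covariate Sampling

The idea that observed covariates are a random subset of all determinants is due to Altonji et al. (2005). Altonji, Conley, Elder, and Taber (2019) formalize it with independent inclusion indicators and use it to bound a coefficient in a linear outcome model. Their framework allows dependence among attributes that mine does not. Oster (2019) develops a related sensitivity analysis, and Diegert, Masten, and Poirier (2026) use covariate sampling to compare sensitivity parameters.

The equal-selection condition is the first-order term of the present construction. Indeed $\Psi'(0)=iV_S/r$, so equating derivatives of $\mathbb E[G\Psi(t)]$ and $\mathbb E[Ge^{itV}]$ at zero gives $\mathrm{Cov}(G,V_S)/r=\mathrm{Cov}(G,V)$. Theorem 1 extends this comparison to all frequencies up to order $1/\gamma$. To my knowledge, it has not previously been shown that covariate sampling recovers marginal treatment effects or joint distributions of potential outcomes.

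#### 3.4.3 Proxies and Deconvolution

That a typical projection of a high-dimensional vector behaves like Gaussian noise goes back to Sudakov (1978) and Diaconis and Freedman (1984). Formula (2) has the form of a deconvolution kernel [Stefanski and Carroll (1990)]. Eckles, Ignatiadis, Wager, and Wu (2020) use related balancing weights for causal effects when a noisy measurement is assumed to be exogenous. I make no such exogeneity assumption.

The factors in (1) use inverse-probability weighting [Horvitz and Thompson (1952)]. The proof uses the orthogonal decomposition of Hoeffding (1948) and Efron and Stein (1981). Lemma 1 is a standard argument in the spirit of Matzkin (1992). The new elements are the centering that makes (4) orthogonal in both senses and the inequality (3).

## 4 Extensions

In this section the list is drawn as in Assumption 2, Assumption 3 holds, and $h=5\gamma/\sqrt\alpha\le1$.

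### 4.1 Rank Similarity

Marx (2020) uses the rank similarity assumption of Chernozhukov and Hansen (2005) to extrapolate beyond compliers. With continuous outcomes, this gives the average effects of always-takers and never-takers. It leaves partial expansions of treatment only bounded, because sorting within those groups remains unknown. Theorem 1 supplies that sorting.

**Assumption 4 (Rank Similarity with Full Support).** The outcomes $Y_0$ and $Y_1$ take values in open intervals. For some increasing bijection $T$ between these intervals, $Y_1$ and $T(Y_0)$ have the same distribution given $U$. Among compliers, the distribution function of $Y_0$ is continuous and strictly increasing on its interval.

**Proposition 1 (Bounds for the Whole Population).** *Let Assumptions 1 and 4 hold, with $\mathbb E[Y_d^2\mid U]\le M^2$ for $d=0,1$. Let $w(u)=\mu([u,1])$ be a weight function of bounded variation on $[0,1]$. Then with $P_S$-probability at least $1-\alpha$, the effect $\int_0^1\mathrm{MTE}(u)w(u)\,du$ is within $CM\|\mu\|\gamma/\alpha$ of a quantity that is identified for regular lists.*

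### 4.2 Defiers

Theorem 1 needs only one additive index. It is therefore enough that take-up without encouragement follows one. The response to the instrument can be arbitrary.

**Proposition 2 (Bounds without Monotonicity).** *In Assumption 1, keep $D_0=\mathbb 1[V\le c_0]$ with $c_0$ finite, but let $D_1$ be any binary variable with $(A,Y_0,Y_1,D_1)\perp Z$. Suppose $|Y_d|\le1$. Consider the shares of compliers and defiers, and the total effects $\mathbb E[\Delta\,\mathbb 1[D_1>D_0]]$ and $\mathbb E[\Delta\,\mathbb 1[D_1<D_0]]$. With $P_S$-probability at least $1-\alpha$, all four are within $C\gamma/\alpha$ of quantities that are identified for regular lists.*

### 4.3 The Distribution of Treatment Effects

Even with perfect compliance, an experiment only bounds the distribution of $\Delta$ [Heckman, Smith, and Clements (1997); Fan and Park (2010)]. Point identification usually rests on linking the two potential outcomes, by rank invariance or by a factor structure [Carneiro, Hansen, and Heckman (2003)]. Under covariate sampling, it suffices to model one of them.

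**Proposition 3 (Joint Distribution of Potential Outcomes).** *Suppose $D_0=0$, $\bar p_1>0$, $0<P(Z=1)<1$, and $(A,Y_0,Y_1,D_1)\perp Z$. Suppose $Y_0=g(V)$, where $V$ satisfies Assumption 1.1 and $g$ is unknown, continuous, and strictly increasing. Let $Y_1$ and $D_1$ be otherwise unrestricted.*

*(a) For each $(y_0,y_1)$, with $P_S$-probability at least $1-\alpha$,*
$$F(y_0,y_1)=P(Y_0\le y_0,\;Y_1\le y_1,\;D_1=1)$$
*is within $C\gamma/\alpha$ of a quantity that is identified for regular lists.*

*(b) Suppose outcomes lie in $[0,1]$. With $P_S$-probability at least $1-\alpha$, the complier distribution of $\Delta$ is within Wasserstein-1 distance $C\sqrt{\gamma/(\alpha\bar p_1)}$ of a distribution that is identified for regular lists.*

Both errors vanish as $K$ grows, for every form of dependence between $Y_0$ and $Y_1$. I do not claim that the rate in (b) is optimal. The proposition also does not characterize the sharp set of treatment effect distributions without further assumptions, which is a different problem posed by Marx (2020).

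## 5 Conclusion

Sharp bounds in the latent index selection model are wide because the data do not show how individuals sort within the groups that an instrument defines. When the index is additive in independent attributes and covariates are a random sample of them, the covariates reveal this sorting at the optimal rate $K^{-1/2}$. The same inequality recovers other relations between variables that are never observed together.

Two questions remain open. The first is whether the rate survives dependence among attributes. The second is estimation. The second moment of $\Psi(t)$ grows roughly like $\exp\{t^2(1-r)/r\}$, as in Gaussian deconvolution. A sample analog would therefore need a much larger bandwidth than the one used here, and I have not optimized the constants. Inference that accounts for the sampling of both individuals and covariates is a natural next step.

## Appendix A. Proofs

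Write $\|\cdot\|$ for the norm in complex $L^2(P)$. Assumption 3.1 and the Cauchy–Schwarz inequality give
$$\sigma_j\le\gamma,\qquad \mathbb E|V_j|^3\le\gamma\sigma_j^2 .$$
Define $\varphi_j$ for all $j$ as in Section 3.1. For $|t|\le1/\gamma$, Taylor's theorem gives
$$\tfrac12\le 1-\tfrac12t^2\sigma_j^2\le|\varphi_j(t)|\le1-\tfrac13t^2\sigma_j^2 .\tag{5}$$

Fix $5\gamma\le h\le 1$ and let $s_j=\sigma_j/h$. For $B\subseteq\{1,\dots,N\}$, write $s_B$, $x_B$, and $\eta_B$ for the products of $s_j$, $x_j$, and $\eta_j$ over $j\in B$.

The proof of Theorem 1 uses one lemma about the list and one about the population.

**Lemma 2 (Near-Orthogonality across Lists).** *Let $a$ be a complex function of the list that vanishes outside $\mathcal E$, with $\mathbb E_S|a|^2\le1$. Put $a_B=\mathbb E_S[a\,x_B]$. Then $\sum_B|a_B|^2s_B^2\le4e^3$.*

*Proof.* For complex $\zeta$, let $e_j(\zeta)=s_j(\zeta S_j/\rho-1)$ and $e_B(\zeta)=\prod_{j\in B}e_j(\zeta)$. Then $s_Bx_B=e_B(\rho/r)$.

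First fix a nonrandom $\zeta$ with $|\zeta-1|=h$, so that $|\zeta|\le2$. The Gram matrix $\Gamma_j$ of the pair $(1,e_j(\zeta))$ in $L^2(P_S)$ has diagonal entries $1$ and $d_j$. Its off-diagonal entries have modulus $\beta_j=s_j|\zeta\rho_j/\rho-1|$. By Assumption 3.2 and $\sigma_j\le\gamma$,
$$d_j\le s_j^2\,(8\rho_j/\rho^2+2)\le10\gamma^2/h^2\le\tfrac12 .$$
For $u,w\ge0$,
$$u^2+2\beta_juw+\tfrac12w^2\le(1+2\beta_j^2)u^2+w^2 .$$
Hence the operator norm of $\Gamma_j$ is at most $1+2\beta_j^2$.

Since $\sum_j\sigma_j^2(\rho_j/\rho-1)=0$, Assumption 3.3 gives
$$\sum_j\beta_j^2=\frac{|\zeta|^2\sum_j\sigma_j^2(\rho_j/\rho-1)^2+|\zeta-1|^2}{h^2}\le\frac4{25}+1<\frac32 .$$
The $S_j$ are independent, so the Gram matrix of the family $\{e_B(\zeta)\}_B$ is $\bigotimes_j\Gamma_j$. Its norm is at most $e^3$. Therefore every function $a'$ of the list satisfies
$$\sum_B\big|\mathbb E_S[a'e_B(\zeta)]\big|^2\le e^3\,\mathbb E_S|a'|^2.\tag{6}$$

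On $\mathcal E$ we have $|\rho/r-1|\le h/2$. Since $e_B$ is a polynomial in $\zeta$, Cauchy's formula on the circle $\zeta_\theta=1+he^{i\theta}$ gives
$$s_Ba_B=\frac1{2\pi}\int_0^{2\pi}\mathbb E_S[a_\theta\,e_B(\zeta_\theta)]\,d\theta,\qquad a_\theta=a\,\frac{\zeta_\theta-1}{\zeta_\theta-\rho/r}.$$
Here $|a_\theta|\le2|a|$. The claim follows from (6) and Jensen's inequality. $\square$

By independence, every $f\in L^2(A)$ has an orthogonal decomposition $f=\sum_Bf_B$. The component $f_B$ depends only on $(A_j)_{j\in B}$ and has mean zero in each of these arguments. Define the norm
$$\|f\|_*^2=\sum_B9^{|B|}\|f_B\|^2 .$$

**Lemma 3 (Near-Orthogonality across Frequencies).** *Let $I$ be an interval of length at most $1/\gamma$, and let $t\mapsto q(t)\in L^2(A)$ be continuous on $I$. Then*
$$\Big\|\int_Ie^{itV}q(t)\,dt\Big\|^2\le\sqrt{12\pi}\int_I\|q(t)\|_*^2\,dt .$$

*Proof.* Fix $|u|\le1/\gamma$. On $L^2(A_j)$, let $L_j$ be the operator that fixes constants and multiplies mean-zero functions by $1/3$. Let $M_j$ be multiplication by $e^{iuV_j}$, and put $\lambda_j=1-|\varphi_j(u)|^2$.

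Decompose $L^2(A_j)$ into constants and mean-zero functions. The four blocks of $L_jM_jL_j$ have norms bounded by the entries of
$$\begin{pmatrix}1-\lambda_j/2&\sqrt{\lambda_j}/3\\ \sqrt{\lambda_j}/3&1/9\end{pmatrix}.$$
The upper left entry uses $|\varphi_j|\le1-\lambda_j/2$. The off-diagonal entries use $\|e^{iuV_j}-\mathbb Ee^{iuV_j}\|^2=\lambda_j$.

Since $\tfrac23\sqrt{\lambda_j}\,xy\le\tfrac14\lambda_jx^2+\tfrac49y^2$, this matrix has norm at most $\max\{1-\lambda_j/4,\,5/9\}=1-\lambda_j/4$. By (5), $\lambda_j\ge u^2\sigma_j^2/3$. The tensor product of the operators $L_jM_jL_j$ thus has norm at most $e^{-u^2/12}$.

Because $\|f\|_*=\|(\bigotimes_jL_j)^{-1}f\|$, it follows that for all $f_1,f_2\in L^2(A)$,
$$\big|\mathbb E[e^{iuV}f_1\bar f_2]\big|\le e^{-u^2/12}\,\|f_1\|_*\|f_2\|_* .$$
The squared norm in the statement is therefore at most
$$\iint_{I\times I} e^{-(t-t')^2/12}\,\|q(t)\|_*\|q(t')\|_*\,dt\,dt' .$$
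Now use $2xy\le x^2+y^2$ and $\int e^{-u^2/12}du=\sqrt{12\pi}$. $\square$

***Proof of Theorem 1.***

*Step 1: The two auxiliary claims.* We have $\mathbb E_Sr=\rho$. By Assumption 3.2,
$$\mathrm{Var}_S(r/\rho)\le\sum_j\sigma_j^4\rho_j/\rho^2\le\gamma^2 .$$
Chebyshev's inequality gives the bound on $P_S(\mathcal E^c)$.

The Berry–Esseen theorem for independent summands [Feller (1971), Section XVI.5] states that
$$\sup_x|F_V(x)-\Phi(x)|\le C\sum_j\mathbb E|V_j|^3,$$
where $\Phi$ is the standard normal distribution function. The right side is at most $C\gamma$. The function $\pi_h$ has integral $\pi$ and total variation $2/h$. Integration by parts then gives
$$\mathbb E\,\pi_h(V-c)\le\sqrt{\pi/2}+C\gamma/h\le C .$$

*Step 2: Smoothing error.* Let
$$\Lambda(y)=\frac12+\frac1{2\pi}\int k(t)\,\frac{\sin ty}{t}\,dt .$$
Its derivative is an even Schwartz function with integral $k(0)=1$, and $\Lambda(0)=\tfrac12$. Thus $|\Lambda(y)-\mathbb 1[y\ge0]|\le C/(1+y^2)$.

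Write $\Lambda_c=\Lambda((c-V)/h)$. By Cauchy–Schwarz and Step 1,
$$\big(\mathbb E[G(\Lambda_c-\mathbb 1[V\le c])]\big)^2\le Ch^2\big(\mathbb E[|G|\,\pi_h(V-c)]\big)^2\le Ch^2\,\mathbb E[G^2\pi_h(V-c)].$$
It remains to obtain the same bound for $\mathbb E_S[\mathbb 1_{\mathcal E}(\mathbb E[G(\omega_c-\Lambda_c)])^2]$.

*Step 3: Duality.* To verify (4), note that $e^{itV_j}(1+x_j\eta_j)$ equals $1/\varphi_j$ when $j\notin S$. It equals the bracket in (1) when $j\in S$. Hence
$$\mathbb E[G(\omega_c-\Lambda_c)]=-\frac1{2\pi}\,\mathrm{Im}\,\Xi,\qquad \Xi=\sum_{B\ne\emptyset}x_B\;\mathbb E\Big[G\int_Ie^{it(V-c)}k(ht)\frac{\eta_B(t)}t\,dt\Big],$$
where $I=[-1/(12h),1/(12h)]$. The integrand has no singularity, since $\eta_j(0)=0$.

The norm of $\mathbb 1_{\mathcal E}\Xi$ in $L^2(P_S)$ is the supremum of $|\mathbb E_S[a\,\Xi]|$ over the functions $a$ in Lemma 2. Fix one such $a$, and define
$$f(t)=\sum_{B\neq\emptyset}a_B\eta_B(t),\qquad q(t)=k(ht)\frac{f(t)}t,\qquad\Theta=\int_Ie^{it(V-c)}q(t)\,dt .$$
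Then $\mathbb E_S[a\,\Xi]=\mathbb E[G\Theta]$. None of $f$, $q$, or $\Theta$ depends on the realized list.

*Step 4: Derivatives of $f$.* Let $t\in I$. The variables $\eta_j(t)$, $\eta_j'(t)$, and $\eta_j''(t)$ have mean zero. By (5),
$$\|\eta_j(t)\|^2=|\varphi_j(t)|^{-2}-1\le4t^2\sigma_j^2 .$$
Now differentiate the quotient $e^{-itV_j}/\varphi_j$. Using $|\varphi_j|\ge\frac12$, $|\varphi_j'|\le\sigma_j$, $|\varphi_j''|\le\sigma_j^2$, and $\|V_j^2\|\le\gamma\sigma_j$,
$$\|\eta_j'(t)\|\le6\sigma_j,\qquad\|\eta_j''(t)\|\le2\gamma\sigma_j+28\sigma_j^2\le6h\sigma_j .$$
Together these give
$$\|\eta_j^{(\ell)}(t)\|\le(36h)^\ell\,s_j/6,\qquad \ell=0,1,2 .$$

By the product rule and independence,
$$\|\eta_B^{(\ell)}(t)\|\le(36h|B|)^\ell\,6^{-|B|}s_B .$$
The term $a_B\eta_B^{(\ell)}$ is the $B$-component of $f^{(\ell)}$. Lemma 2 therefore yields, for $\ell=1,2$,
$$\|f^{(\ell)}(t)\|_*^2\le(36h)^{2\ell}\Big(\max_{m\ge1}m^{2\ell}4^{-m}\Big)\sum_B|a_B|^2s_B^2\le Ch^{2\ell}.$$

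Since $f(0)=0$, we have
$$\frac{f(t)}t=\int_0^1f'(ut)\,du,\qquad\Big(\frac{f(t)}t\Big)'=\int_0^1uf''(ut)\,du .$$
It follows that
$$\|q(t)\|_*\le Ch,\qquad\|q'(t)\|_*\le Ch^2 .\tag{7}$$

*Step 5: Localization.* The function $q$ vanishes at the endpoints of $I$. Integrating by parts for each value of $A$,
$$(V-c)\,\Theta=i\int_Ie^{it(V-c)}q'(t)\,dt .$$
The length of $I$ is $1/(6h)\le1/\gamma$. Apply Lemma 3 to $e^{-itc}q(t)$ and to $e^{-itc}q'(t)$. By (7), $\|\Theta\|^2\le Ch$ and $\|(V-c)\Theta\|^2\le Ch^3$. By Cauchy–Schwarz,
$$|\mathbb E[G\Theta]|^2\le\mathbb E\Big[\frac{G^2}{h^2+(V-c)^2}\Big]\;\mathbb E\big[(h^2+(V-c)^2)|\Theta|^2\big]\le Ch^2\,\mathbb E[G^2\pi_h(V-c)].$$
Taking the supremum over $a$ and combining with Step 2 proves (3). $\square$

***Proof of Theorem 2.*** Let $G=\Delta(D_1-D_0)$. Assumption 1.3 gives $\mathbb E[G\mid X]=\mathrm{ITT}(X)$. So for $p\in[\bar p_0,\bar p_1]$,
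$$\hat H(p)=\mathbb E[G\,\omega_{Q_V(p)}],\qquad H(p)=\mathbb E[G\,\mathbb 1[V\le Q_V(p)]] .$$
These agree exactly if $p\in\{0,1\}$. Also $P_S(\mathcal E^c)\le9\alpha/25<\alpha/2$.

For (a), $\mathbb E[G^2\mid V]\le M^2$. Theorem 1 then gives, for every $p$,
$$\mathbb E_S\big[\mathbb 1_{\mathcal E}(\hat H(p)-H(p))^2\big]\le Ch^2M^2 .\tag{8}$$
By Minkowski's inequality,
$$\mathbb E_S\Big[\mathbb 1_{\mathcal E}\Big(\int(\hat H-H)\,d\mu\Big)^2\Big]\le Ch^2M^2\|\mu\|^2 .$$
By Markov's inequality, the event that $\mathcal E$ holds and the error exceeds $ChM\|\mu\|/\sqrt\alpha$ has probability at most $\alpha/2$, for $C$ large enough. Substituting $h=5\gamma/\sqrt\alpha$ proves (a).

For (b), note that $\int_0^1\pi_h(v-Q_V(p))\,dp=\mathbb E\,\pi_h(V-v)\le C$ for every $v$. Integrating (3) over $p$ bounds $\mathbb E_S[\mathbb 1_{\mathcal E}\int(\hat H-H)^2dp]$ by $Ch^2\,\mathbb EG^2$. Markov's inequality applies as before. $\square$

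***Proof of Theorem 3.*** Consider a member of $\mathcal C$ in which a fraction $\delta$ of attributes have $\rho_j=0$. Then
$$\rho=(1-\delta)\frac KN,\qquad\sum_j\sigma_j^2(\rho_j/\rho-1)^2=\frac\delta{1-\delta}\le\varepsilon^2\le1 .$$
Thus $\delta\le\frac12$ and $\sigma_j^2\rho_j/\rho^2\le4/K$. Also $\mathbb EV_j^4/\sigma_j^2=3/N\le4/K$. So Assumption 3 holds with the stated $\gamma$.

Next choose a block $J$ of attributes and recording probabilities as follows.

- If $\varepsilon\le2K^{-1/2}$, set every $\rho_j=K/N$ and take $|J|=\lfloor N/(2K)\rfloor$.
- Otherwise take $|J|=\lfloor\varepsilon^2N/2\rfloor$, with $\rho_j=0$ on $J$ and $\rho_j=K/N$ elsewhere.

Both designs are allowed in $\mathcal C$. In both, $P_S(S\cap J=\emptyset)\ge\frac12$, and $\tau^2=|J|/N$ satisfies $\gamma^2/16\le\tau^2\le\frac12$.

Let $V_J=\sum_{j\in J}V_j$ and $W=V-V_J$. Put $c=\Phi^{-1}(p)$ and $d=\frac13\min\{1,c-c_0,c_1-c\}$. Define
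$$\xi=\mathrm{sign}(V_J)\;\mathbb 1[|V_J|\le d]\;\mathbb 1[|W-c|\le d].$$
Consider the two populations with $\mathbb E[Y_1\mid A]=\xi$ and $\mathbb E[Y_1\mid A]=-\xi$.

The variable $\xi$ vanishes outside the complier group, so $\xi D_0=0$ and $\xi D_1=\xi$. If $S\cap J=\emptyset$, then $V_J$ is symmetric and independent of $(W,X)$, and so $\mathbb E[\xi\mid X]=0$. Since $Y_1$ is binary and $Y_0=0$, the two populations then have the same observed distribution.

Their values of $\bar y(p)$ are $\pm\mathbb E[\xi\,\mathbb 1[V\le c]]$. Let $f_0>0$ be the minimum on $[c-d,c+d]$ of all centered normal densities with variance in $[\frac12,1]$. Pairing $V_J$ with $-V_J$,
$$\big|\mathbb E[\xi\,\mathbb 1[V\le c]]\big|=P\big(0<V_J\le d,\;|W-c|\le V_J\big)\ge2f_0\,\mathbb E\big[V_J\mathbb 1[0<V_J\le d]\big].$$
The last expectation equals $\tau(\Phi'(0)-\Phi'(d/\tau))$, which is at least $\tau(\Phi'(0)-\Phi'(d))$. The two values of $\bar y(p)$ therefore differ by at least $b\gamma$, with $b=f_0(\Phi'(0)-\Phi'(d))$.

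With probability at least $\frac12-2\alpha$, the list misses $J$ and the interval covers the true value in both populations. On this event the interval is the same in both, so it contains both values. $\square$

## Appendix B. Remaining Proofs

***Proof of Lemma 1.*** A regular list omits a diffuse attribute, so $F_R$ is continuous and strictly increasing. By independence,
$$P(V\le c\mid X)=F_R(c-V_S).$$
Let primes denote another structure for which the list is regular and which generates the same distribution. Then $V_S'=\psi(V_S)$ almost surely, where
$$\psi(x)=c'-F_{R'}^{-1}(F_R(c-x))$$
is continuous and strictly increasing.

Take a diffuse $j\in S$, and put $x=V_j$ and $y=V_S-V_j$. These variables are independent. Both have full support, since the list includes a second diffuse attribute.

The variable $\psi(x+y)=V_S'$ is a function of $A_j$ plus a function of the other recorded attributes. For an independent copy $(\tilde x,\tilde y)$, it follows that almost surely
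$$\psi(x+y)+\psi(\tilde x+\tilde y)=\psi(x+\tilde y)+\psi(\tilde x+y).$$
By continuity and full support, this holds for all real arguments. Hence $\psi$ is affine. Since $V_S$ and $V_S'$ have mean zero, $\psi(x)=ax$ for some $a>0$.

Conditioning on $A_l$ gives $V_l'=aV_l$ for each $l\in S$. The identity $F_{R'}(c'-ax)=F_R(c-x)$ shows that $R'-c'$ and $a(R-c)$ have the same distribution. Taking means gives $c'=ac$, so $R'$ is distributed as $aR$. Both indices have unit variance, so $a=1$. $\square$

***Proof of Proposition 1.*** The complier distributions of $Y_0$ and $Y_1$ are identified [Imbens and Rubin (1997)]. Their distribution functions satisfy $F_{1,c}(T(y))=F_{0,c}(y)$. By Assumption 4, this identifies $T$. Let
$$G=D_1\big(Y_1-T^{-1}(Y_1)\big)+(1-D_1)\big(T(Y_0)-Y_0\big).$$
This variable is observed with $X$ when $Z=1$.

Since $D_1$ is a function of $U$, Assumption 4 gives $\mathbb E[G\mid U]=\mathrm{MTE}(U)$ and $\mathbb E[G^2\mid U]\le4M^2$. The proof of Theorem 2(a) now applies on all of $[0,1]$, with center $\int\mathbb E[G\,\omega_{Q_V(p)}]\,\mu(dp)$. $\square$

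***Proof of Proposition 2.*** Lemma 1 applies in the arm $Z=0$. The variables $D_1$, $Y_1D_1$, and $Y_0(1-D_1)$ are observed with $X$ in the arm $Z=1$. Apply Theorem 1 to each of them with $c=c_0$, and then apply Markov's inequality to the sum of the three squared errors. With probability at least $1-\alpha$, this recovers
$$\mathbb E[D_1D_0],\qquad\mathbb E[Y_1D_1D_0],\qquad\mathbb E[Y_0(1-D_1)D_0]$$
to within $C\gamma/\alpha$.

The shares of compliers and defiers are $\bar p_1-\mathbb E[D_1D_0]$ and $\bar p_0-\mathbb E[D_1D_0]$. The total effect among defiers is
$$\mathbb E[YD\mid Z=0]-\mathbb E[Y_1D_1D_0]-\mathbb E[Y_0(1-D_1)D_0].$$
The total effect among compliers is this quantity plus $\mathbb E[Y\mid Z=1]-\mathbb E[Y\mid Z=0]$. $\square$

***Proof of Proposition 3.*** The arm $Z=0$ reveals the distribution of $(Y_0,X)$. The event that $Y_0$ is below its median is a threshold event for $V$, so Lemma 1 applies. Moreover, $\{Y_0\le y_0\}=\{V\le c\}$ almost surely, where $c=Q_V(F_{Y_0}(y_0))$ is identified.

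The variable $G=D_1\mathbb 1[Y_1\le y_1]$ is observed with $X$ when $Z=1$. Set $\hat F(y_0,y_1)=\mathbb E[G\,\omega_c]$. As in (8),
$$\mathbb E_S\big[\mathbb 1_{\mathcal E}(\hat F-F)^2\big]\le Ch^2$$
at every point. Markov's inequality gives (a).

For (b), integrate this bound over $[0,2]^2$. With probability at least $1-\alpha$, the $L^2([0,2]^2)$ distance between $\hat F/\bar p_1$ and $F/\bar p_1$ is at most $\delta=C\gamma/(\alpha\bar p_1)$. We may assume $\delta\le1$, since otherwise the claim is trivial.

Let $\nu$ be the complier distribution of $(Y_0,Y_1)$. Let $\hat\nu$ be a distribution on $[0,1]^2$ whose distribution function is closest to $\hat F/\bar p_1$ in this norm. It exists by weak compactness. The distribution functions of $\nu$ and $\hat\nu$ are then within $2\delta$ of each other.

Let $\psi$ be 1-Lipschitz with $\psi(0)=0$. Mollifying at scale $\ell\le1$ gives $\psi_\ell$ with $|\psi_\ell-\psi|\le\ell$, $|\psi_\ell'|\le1$, and $|\psi_\ell''|\le C/\ell$. Fix a smooth cutoff $\chi$ that equals one on $[0,1]^2$ and is supported in $(-1,2)^2$. Put $\Upsilon(y_0,y_1)=\chi(y_0,y_1)\,\psi_\ell(y_1-y_0)$. Integration by parts gives
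$$\Big|\int\Upsilon\,d(\nu-\hat\nu)\Big|=\Big|\iint_{[0,2]^2}\partial_{y_0}\partial_{y_1}\Upsilon\cdot(F_\nu-F_{\hat\nu})\,dy_0\,dy_1\Big|\le\frac{C\delta}\ell .$$
Hence $|\int\psi(y_1-y_0)\,d(\nu-\hat\nu)|\le2\ell+C\delta/\ell$. Taking $\ell=\sqrt\delta$ and the supremum over $\psi$ proves (b). $\square$

## References

Altonji, J., T. Conley, T. Elder, and C. Taber (2019). Methods for using selection on observed variables to address selection on unobserved variables. Working paper.

Altonji, J., T. Elder, and C. Taber (2005). Selection on observed and unobserved variables: Assessing the effectiveness of Catholic schools. *Journal of Political Economy* 113.

Brinch, C., M. Mogstad, and M. Wiswall (2017). Beyond LATE with a discrete instrument. *Journal of Political Economy* 125.

Carneiro, P., K. Hansen, and J. Heckman (2003). Estimating distributions of treatment effects with an application to the returns to schooling and measurement of the effects of uncertainty on college choice. *International Economic Review* 44.

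Chernozhukov, V., and C. Hansen (2005). An IV model of quantile treatment effects. *Econometrica* 73.

Diaconis, P., and D. Freedman (1984). Asymptotics of graphical projection pursuit. *Annals of Statistics* 12.

Diegert, P., M. Masten, and A. Poirier (2026). An axiomatic approach to comparing sensitivity parameters. arXiv:2504.21106.

Eckles, D., N. Ignatiadis, S. Wager, and H. Wu (2020). Noise-induced randomization in regression discontinuity designs. arXiv:2004.09458.

Efron, B., and C. Stein (1981). The jackknife estimate of variance. *Annals of Statistics* 9.

Fan, Y., and S. Park (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory* 26.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Han, S., and S. Yang (2024). A computational approach to identification of treatment effects for policy evaluation. *Journal of Econometrics* 240.

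Heckman, J., J. Smith, and N. Clements (1997). Making the most out of programme evaluations and social experiments. *Review of Economic Studies* 64.

Heckman, J., and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica* 73.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Annals of Mathematical Statistics* 19.

Horvitz, D., and D. Thompson (1952). A generalization of sampling without replacement from a finite universe. *Journal of the American Statistical Association* 47.

Imbens, G., and J. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

Imbens, G., and D. Rubin (1997). Estimating outcome distributions for compliers in instrumental variables models. *Review of Economic Studies* 64.

Marx, P. (2020). Sharp bounds in the latent index selection model. arXiv:2012.02390.

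Matzkin, R. (1992). Nonparametric and distribution-free estimation of the binary threshold crossing and the binary choice models. *Econometrica* 60.

Mogstad, M., A. Santos, and A. Torgovitsky (2018). Using instrumental variables for inference about policy relevant treatment parameters. *Econometrica* 86.

Oster, E. (2019). Unobservable selection and coefficient stability: Theory and evidence. *Journal of Business & Economic Statistics* 37.

Stefanski, L., and R. Carroll (1990). Deconvoluting kernel density estimators. *Statistics* 21.

Sudakov, V. (1978). Typical distributions of linear functionals in finite-dimensional spaces of high dimension. *Soviet Mathematics Doklady* 19.

Tan, J., J. Blanchet, and V. Syrgkanis (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.

Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. *Econometrica* 70.
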